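\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*),ref=(\roman*)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\aB}{\mathcal{B}}
\newcommand{\aD}{\mathcal{D}}
\newcommand{\aE}{\mathcal{E}}
\newcommand{\aL}{\mathcal{L}}
\newcommand{\aN}{\mathcal{N}}
\newcommand{\aR}{\mathcal{R}}
\DeclareMathOperator{\End}{End}
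\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\chr}{char}

\title{Gradings on complete nonassociative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study group gradings on Banach algebras and on inverse limits of
finite-dimensional algebras. The product and the group are arbitrary,
and the homogeneous components are not assumed to be closed. We prove
that a grading with infinite support forces an infinite direct sum of
graded left ideals with zero multiplication. Hence every grading on a
semiprime associative, Lie or Jordan algebra of either kind has finite
support. Every grading on an associative algebra of either kind has
finite support modulo a nilpotent graded ideal. In characteristic zero
its Jacobson radical is graded, and the grading is continuous modulo
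the radical. In particular, every group grading on a semisimple Banach
algebra is continuous.
\end{abstract}
\maketitle

\section{Introduction}
Group gradings on finite-dimensional simple algebras are the subject of
the monograph \cite{EK}. In infinite dimension, gradings have been
studied one family at a time, for instance on finitary algebras
\cite{BBK,BZ} and on triangular algebras \cite{KSY,SY}. Sch\"utzer and
Yasumura \cite{SY} showed that gradings on the full associative
triangular algebra are isomorphic to elementary ones and have finite
support. Koshlukov, Sch\"utzer and Yasumura \cite{KSY} obtained these
conclusions in infinite dimension for the products
$x\circ_\lambda y=xy+\lambda yx$ with $\lambda\notin\{0,-1\}$, assuming
that the homogeneous components are closed. They also proved that the
radical is graded for every $\lambda\neq0$. These arguments depend on
the idempotents of the triangular algebra. They leave open how far
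finiteness of the support, homogeneity of the radical and closedness
are consequences of completeness alone.

We answer this question for real and complex Banach algebras, and for
inverse limits of finite-dimensional algebras over any field. We call
these algebras \emph{complete}. Our main result, Theorem~\ref{thm:main},
imposes no identity on the product and no condition on the group. It
states that a complete algebra with a grading of infinite support
contains an infinite direct sum of graded left ideals with zero
multiplication. For an inverse limit, these left ideals can be taken
finite-dimensional and pairwise isomorphic. Thus all gradings on
semiprime complete associative, Lie and Jordan algebras have finite
support. Every grading on a complete associative algebra has finite
support modulo a nilpotent graded ideal (Theorem~\ref{thm:nilpotent}).
In characteristic zero the radical of such an algebra is graded, and
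the grading is continuous modulo the radical
(Theorem~\ref{thm:continuity}). We also prove that gradings on incidence
algebras with the products $\circ_\lambda$, $\lambda\neq0$, are
continuous and have finite support, modulo the centre in the Lie case.

Some special cases can be deduced from known results. If the field is
$\CC$ and the group is abelian, then its characters act by
automorphisms. Automorphisms are continuous on semisimple associative
Banach algebras by Johnson's theorem \cite{Jo}, on semisimple
Jordan--Banach algebras by \cite{Au}, and on complete normed algebras
with zero weak radical by \cite{Ro}; see also the survey \cite{Vi}. In
these cases continuity and finiteness of the grading follow from the
uniform boundedness principle and Baire's theorem. Characters do not
detect gradings by nonabelian groups, and those theorems do not cover
semiprime algebras. In fact, a grading on a semiprime complete algebra
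need not be closed (Example~\ref{ex:discontinuous}), so its finiteness
cannot be obtained from continuity.

The proofs rest on a theorem about graded modules over an algebra which
carries no topology. We begin with a form of Chase's lemma \cite{Ch,Kr},
which gives a descending chain condition up to finitely many degrees.
We use it to select an operator with minimal range. A shift of degrees
then removes the exceptional degrees and produces a graded algebra
whose nonzero homogeneous elements act surjectively. Such an algebra
turns out to be finite-dimensional; this step uses Bass's theorem on
perfect rings, as Woods did for group rings \cite{Wo}. The proof of
continuity adapts the gliding hump argument of \cite{Jo,JS}.

\section{Preliminaries}
\subsection{Graded algebras and modules}
Let $\F$ be a field and $G$ a group. An \emph{algebra} is an
$\F$-vector space with a bilinear product. It is \emph{semiprime} if it
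has no nonzero ideal of square zero. A \emph{$G$-grading} on an algebra
$\aA$ is an algebraic direct sum decomposition
$\aA=\bigoplus_{g\in G}\aA_g$ with $\aA_g\aA_h\subseteq\aA_{gh}$. Thus
each element has finitely many nonzero components, even if $\aA$
carries a topology. We write $\pi_g$ for the projection onto $\aA_g$.
Following \cite{SY}, a grading is \emph{closed} if all its components
are closed, and \emph{continuous} if all its projections are continuous.
Continuous gradings are closed.

The \emph{support} of a graded vector space $M$ is
$\Supp M=\{g\in G\mid M_g\neq0\}$. For graded subspaces
$W'\subseteq W$, we write
\[
W'\approx W\quad\text{if $W/W'$ has finite support.}
\]
An operator $T$ on $M$ is \emph{homogeneous of degree $h$} if
$TM_g\subseteq M_{hg}$ for all $g$. Its kernel and range are then
graded, and $W'\approx W$ implies $TW'\approx TW$. Nonzero operators of
distinct degrees are linearly independent. Hence an algebra of operators
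spanned by homogeneous ones is graded.

In particular, let $\aL(\aA)$ be the unital associative algebra generated
by the left multiplications of a graded algebra $\aA$. It is graded,
and $\aA$ is a graded $\aL(\aA)$-module whose submodules are the left
ideals. If $G$ is abelian, the same holds for the algebra generated by
all left and right multiplications, and the submodules are then the
ideals.

Modules are unital left modules over unital associative algebras. A
\emph{graded division algebra} is a graded unital associative algebra
whose nonzero homogeneous elements are invertible. Its support is a
subgroup, and each of its graded modules has a homogeneous basis.

\subsection{Complete algebras and modules}
\begin{definition}
An $\aR$-module $M$ is \emph{complete} in either of the following cases.
\begin{enumerate}
\item[(B)] $\F$ is $\RR$ or $\CC$, $M$ is a Banach space, and each
element of $\aR$ acts by a bounded operator.
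\item[(P)] $\F$ is any discrete field, and $M$ is an inverse limit of
finite-dimensional $\aR$-modules, with the inverse limit topology.
\end{enumerate}
An algebra is \emph{complete} if it is a real or complex Banach space
with a continuous product (case (B)), or an inverse limit of
finite-dimensional algebras (case (P)).
\end{definition}

A complete algebra is a complete module over the algebra generated by
any set of its multiplications. Closed submodules of complete modules,
and the corresponding quotients, are complete. No relation between a
grading and the topology is ever assumed.

In case (P) the space $M$ is linearly compact. Thus continuous linear
operators map closed subspaces onto closed subspaces, and a descending
chain of cosets of closed subspaces has a common point. If a downward
directed family of closed subspaces has zero intersection, then every
open subspace contains a member of the family.

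We call a subspace $W\subseteq M$ \emph{admissible} if, in case (B), it
has a complete norm for which the inclusion into $M$ is continuous, and
if, in case (P), it is closed. Closed subspaces and finite intersections
of admissible subspaces are admissible. If $W$ is admissible and
$T\in\aR$, then so is $TW$; in case (B) one uses the quotient norm.

\begin{lemma}\label{lem:sum}
Let $W^1\supseteq W^2\supseteq\cdots$ be admissible subspaces of a
complete module $M$, and let $z_n\in W^n$. Then there are
$c_n\in\F^\times$ and $a\in M$ such that
$a-\sum_{k<n}c_kz_k\in W^n$ for every $n$.
\end{lemma}
\begin{proof}
In case (P), take $c_n=1$ and a common point of the cosets
$\sum_{k<n}z_k+W^n$. In case (B), choose $c_k$ so that $c_kz_k$ has
norm at most $2^{-k}$ in each of $W^1,\ldots,W^k$. Then
$\sum_{k\geq n}c_kz_k$ converges in $W^n$, and we take $a=\sum_kc_kz_k$.
\end{proof}

\section{Gradings on complete modules}
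The next lemma is a graded form of Chase's lemma \cite{Ch,Kr}.

\begin{lemma}\label{lem:chase}
Let $\mathcal W$ be a nonempty family of graded admissible subspaces of
a complete graded module.
\begin{enumerate}
\item\label{chase:directed} If $\mathcal W$ is downward directed, then
some $W\in\mathcal W$ satisfies $\bigcap\mathcal W\approx W$.
\item\label{chase:minimal} There is $W\in\mathcal W$ such that
$W'\approx W$ for every $W'\in\mathcal W$ contained in $W$. We call
such a member \emph{almost minimal}.
\item\label{chase:intersection} If $Z$ is a graded subspace and
$W\approx Z$ for all $W\in\mathcal W$, then $\bigcap\mathcal W\approx Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that \ref{chase:directed} fails. We can then choose recursively
members $W^1\supseteq W^2\supseteq\cdots$ of $\mathcal W$, distinct
$g_n\in G$, and elements $z_n\in W^n\setminus W^{n+1}$ of degree $g_n$.
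Let $a$ be given by Lemma~\ref{lem:sum}. The subspace $W^{n+1}$ is
graded and contains $a-\sum_{k\leq n}c_kz_k$, so it contains
$\pi_{g_n}(a)-c_nz_n$. Hence $\pi_{g_n}(a)\neq0$ for every $n$, which
is impossible.

If \ref{chase:minimal} failed, there would be a descending chain whose
successive quotients all have infinite support, contrary to
\ref{chase:directed}. For \ref{chase:intersection}, apply
\ref{chase:directed} to the finite intersections of members of
$\mathcal W$.
\end{proof}

\begin{lemma}\label{lem:countable}
Let $E$ be an algebraic direct summand of a complete $\aR$-module $M$,
and assume that $E$ has countable dimension. For all
$x_1,x_2,\ldots\in\aR$, the chain of subspaces $x_1\cdots x_nE$
stabilizes.
\end{lemma}
\begin{proof}
Put $y_n=x_1\cdots x_n$, and write $E$ as an increasing union of
finite-dimensional subspaces $E^k$. If the chain does not stabilize,
then $\dim(y_nE/y_mE)$ is unbounded in $m$ for each $n$. Hence we can
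choose $n_1<n_2<\cdots$ and $z_k\in y_{n_k}E$ with
\[
z_k\notin y_{n_{k+1}}E+E^k+\Span\{z_1,\ldots,z_{k-1}\}.
\]
Apply Lemma~\ref{lem:sum} to the subspaces $y_{n_k}M$, and project onto
$E$ by a module homomorphism. This gives $a\in E$ and $c_j\neq0$ with
$a-\sum_{j\leq k}c_jz_j\in y_{n_{k+1}}E$ for all $k$. For large $k$ we
have $a\in E^k$, contradicting the choice of $z_k$.
\end{proof}

\begin{lemma}\label{lem:surjective}
Let $Z\neq0$ be a complete graded module over a graded algebra $\aD$.
If every nonzero homogeneous element of $\aD$ acts surjectively on $Z$,
then $\aD$ is finite-dimensional.
\end{lemma}
\begin{proof}
The action is faithful, and products of nonzero homogeneous elements
are nonzero. In case (B) we may regard all spaces as real.

We first show that $\aD_1$ is a finite-dimensional division algebra.
In case (P), a nonzero homogeneous element acts surjectively, hence
bijectively, on each quotient of $Z$ by an open submodule. It therefore
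acts bijectively on $Z$. The domain $\aD_1$ embeds in the endomorphism
algebra of any nonzero such quotient, which proves the claim. In case
(B), let $u\in\aD_1$, and let $\mu$ be a boundary point of the spectrum
of $u$ on the complexification of $Z$. Then $u-\mu$ is not surjective
there. Hence $(u-\mu)(u-\bar\mu)\in\aD_1$ is not surjective on $Z$, and
so it is zero. Thus $\aD_1$ is an algebraic real algebra without zero
divisors, and the theorem of Frobenius applies.

Next, suppose that $0\neq U\in\aD_h$, where $h$ has infinite order. Let
$0\neq z\in Z_g$. In case (B), $1-\varepsilon U$ is bijective for some
$\varepsilon\neq0$. Solve $(1-\varepsilon U)y=z$, and let $y_n$ be the
component of $y$ of degree $h^ng$. Then
$y_n=\varepsilon Uy_{n-1}+\delta_{n,0}z$, and almost all $y_n$ vanish.
This gives $y_n=\varepsilon^nU^nz$ for $n\geq0$, so a power of $U$
annihilates $z$. Thus $Z=\bigcup_n\ker U^n$. By Baire's theorem $U$ is
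nilpotent, contrary to its surjectivity. In case (P), $U$ is bijective,
so $Z$ is a graded module over the graded division algebra
$\F[U^{\pm1}]$. Hence $E=\F[U^{\pm1}]z$ is a free direct summand. The
chain $(U-1)^nE$ is strictly decreasing, contrary to
Lemma~\ref{lem:countable} for the algebra $\F[U]$.

Consequently, each nonzero homogeneous element has a power in
$\aD_1\setminus\{0\}$. So $\aD$ is a graded division algebra with
finite-dimensional components. Suppose that its support is infinite.
Choose a countably infinite subgroup $H$ of the support and put
$\aE=\bigoplus_{h\in H}\aD_h$. The $\aE$-module $Z$ is free, and $\aE$
has countable dimension. By Lemma~\ref{lem:countable}, $\aE$ satisfies
the descending chain condition on principal right ideals. By
\cite[Theorem~P]{Ba}, this implies that $J(\aE)$ is nil and that
$\aE/J(\aE)$ is semisimple Artinian.

Each simple factor of $\aE/J(\aE)$ is finite-dimensional. In case (B),
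a real division algebra of countable dimension is algebraic, since for
a transcendental $u$ the elements $(u-\mu)^{-1}$, $\mu\in\RR$, would be
linearly independent. We again apply the theorem of Frobenius. In case
(P), lift the identity of the factor to an idempotent $e\in\aE$. It
acts nontrivially on some finite-dimensional quotient of $Z$, hence on
a simple $\aE$-subquotient of it. This is a nonzero finite-dimensional
module over the given simple factor.

By the chain condition, $\aE$ has a minimal right ideal, and we have
just shown that it is finite-dimensional. The degrees occurring in its
elements form a finite nonempty subset of $H$. This set is invariant
under right multiplication by $H$, since $\aE$ has an invertible element
of each degree in $H$. This is a contradiction.
\end{proof}

We call a complete graded module \emph{critical} if it has infinite
support and all its proper closed graded submodules have finite support.

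\begin{lemma}\label{lem:critical}
Every complete graded module with infinite support has a closed graded
submodule which is critical. If $M$ is a faithful critical $\aR$-module
and $T,T'\in\aR$ are nonzero and homogeneous, then $TM$ has infinite
support and $T\aR T'\neq0$.
\end{lemma}
\begin{proof}
Let $W$ be almost minimal among the closed graded submodules with
infinite support. Let $W^\infty$ be the intersection of all closed
graded submodules $W'\approx W$. By
Lemma~\ref{lem:chase}\ref{chase:intersection}, $W^\infty\approx W$.
A closed graded submodule of $W^\infty$ with infinite support is one
of the $W'$, and hence equals $W^\infty$. So $W^\infty$ is critical.

For the second assertion, let $N=\bigcap_P\ker TP$, where $P$ runs over
the homogeneous elements of $\aR$. This is a proper closed graded
submodule of $M$, so it has finite support. If $TM$ had finite support,
then $\ker TP\approx M$ for all $P$. This would give $N\approx M$ by
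Lemma~\ref{lem:chase}\ref{chase:intersection}, a contradiction. The
same argument applies to $T'$. Hence $T'M\not\subseteq N$, that is,
$T\aR T'\neq0$.
\end{proof}

\begin{lemma}\label{lem:corner}
Let $M$ be a faithful critical $\aR$-module. There is a nonzero
homogeneous $T\in\aR$ such that $T\aR T$ has finite support and, in
case (P), finite dimension.
\end{lemma}
\begin{proof}
Choose $T$ so that $Z=TM$ is almost minimal among the ranges of nonzero
homogeneous elements of $\aR$. By Lemma~\ref{lem:critical}, $Z$ has
infinite support. Put
\[
\aD=\{(\mu+TP)|_Z\mid\mu\in\F,\ P\in\aR\}.
\]
This is a graded algebra, and $Z$ is a complete graded $\aD$-module.
In case (B) we use the norm of $M/\ker T$, for which the elements of
$\aD$ are bounded because $(\mu+TP)T=T(\mu+PT)$.

Let $\Sigma$ be the set of nonzero homogeneous elements of $\aD$.
For $U\in\Sigma$, the composite $UT$ is a nonzero homogeneous element
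of $T\aR$. The choice of $T$ gives $UZ=UTM\approx Z$. In particular,
$\Sigma$ is closed under multiplication. By
Lemma~\ref{lem:chase}\ref{chase:intersection}, there is a finite set
$S\subseteq G$ such that
\begin{equation}\label{eq:uniform}
Z_g\subseteq UZ\qquad\text{for all $U\in\Sigma$ and all $g\notin S$.}
\end{equation}

We claim that $T$ can be chosen so that $\aD$ has finite support.
If $\Supp\aD$ is infinite, fix $U\in\Sigma$ of degree
$h\notin SS^{-1}$. Then
\begin{equation}\label{eq:exact}
UZ=UU'Z\qquad\text{for all $U'\in\Sigma$.}
\end{equation}
Indeed, let $z\in Z_g$. If $g\notin S$, then $z\in U'Z$ by
\eqref{eq:uniform}. If $g\in S$, then $hg\notin S$, and
\eqref{eq:uniform} applied to $UU'$ gives $Uz\in UU'Z$.

Set $T'=UT$. Its range $Z'=UZ\subseteq Z$ is again almost minimal. Let
$\aD'$ be the algebra associated with $T'$. A nonzero homogeneous
$V\in\aD'$ has the form $(\mu+T'P)|_{Z'}$, where $P$ is homogeneous or
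zero, and $\mu=0$ unless $\deg V=1$. On $Z$ we have
\[
VU=UU',\qquad\text{where }U'=\mu+TP|_Z\,U.
\]
The element $U'\in\aD$ is homogeneous of degree $h^{-1}(\deg V)h$, and
it is nonzero because $VU\neq0$. By \eqref{eq:exact},
$VZ'=UU'Z=Z'$. Lemma~\ref{lem:surjective} now shows that $\aD'$ is
finite-dimensional. Replacing $T$ by $T'$ proves the claim.

In case (P), choose $0\neq z\in Z_g$ with $g\notin S$, and an open
submodule $M'$ of $M$ with $z\notin M'$. By \eqref{eq:uniform}, no
element of $\Sigma$ maps $Z$ into $M'$. Hence each component of $\aD$
embeds in the finite-dimensional space $\End(Z/(Z\cap M'))$, and
$\dim\aD<\infty$. Since $T\aR T\subseteq\aD T$, the lemma follows in
both cases.
\end{proof}

\begin{theorem}\label{thm:module}
Let $M$ be a complete graded $\aR$-module with infinite support. Then
$M$ has nonzero graded submodules $B_1,B_2,\ldots$ whose supports are
finite and pairwise disjoint. In case (P), they can be chosen
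finite-dimensional and pairwise isomorphic as ungraded modules.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:critical}, we may assume that $M$ is critical. Its
annihilator is graded, so we may also assume that $M$ is faithful.
Let $T$ be as in Lemma~\ref{lem:corner}. For a finite set $Y$ of
homogeneous elements of $\aR$, put $W^Y=\bigcap_{P\in Y}\ker TP$.
Choose $Y$ so that $W^Y$ is almost minimal in this family. We claim that
\[
\aR T\longrightarrow(T\aR T)^Y,\qquad x\longmapsto(TPx)_{P\in Y},
\]
is injective. Its kernel is graded, so let $x$ be a homogeneous element
of the kernel. Then $xM\subseteq W^Y$. For every homogeneous $P'$ we
have $W^{Y\cup\{P'\}}\approx W^Y$, so $TP'W^Y$ has finite support. Hence
$TP'xM$ has finite support. By Lemma~\ref{lem:critical}, $TP'x=0$.
Thus $T\aR x=0$, and the same lemma gives $x=0$.

It follows that $\aR T$ has finite support $S$, and that it is
finite-dimensional in case (P). Since $TM$ has infinite support, there
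are $m_i\in M_{g_i}$ such that $Tm_i\neq0$ and the sets $Sg_i$ are
pairwise disjoint. The submodules $B_i=\aR Tm_i$ have the required
supports.

In case (P), replace each $B_i$ by a graded-simple submodule of it.
Up to a shift of degrees, this is one of the finitely many graded
composition factors of $\aR T$. We pass to a subsequence on which the
factor is constant.
\end{proof}

\section{Gradings on complete nonassociative algebras}

\begin{theorem}\label{thm:main}
Let $\aA$ be a complete algebra endowed with a $G$-grading of infinite
support. Then $\aA$ has nonzero graded left ideals
$\aB_1,\aB_2,\ldots$, with finite and pairwise disjoint supports, such
that
\[
\aB_i\aB_j=0\qquad\text{for all $i,j$.}
\]
In case (P), they can be chosen finite-dimensional and pairwise
isomorphic as $\aL(\aA)$-modules. If $G$ is abelian, they can be chosen
to be two-sided ideals.
\end{theorem}
\begin{proof}
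Apply Theorem~\ref{thm:module} to $\aA$ as a module over $\aL(\aA)$,
or over the algebra generated by all multiplications if $G$ is abelian.
This gives $\aB_1,\aB_2,\ldots$ with all the stated properties except
the vanishing of the products.

Let $b\in\aB_j$ be homogeneous. The closed graded subspace
$K^b=\{a\in\aA\mid ab=0\}$ satisfies $K^b\approx\aA$, because
$\aA b\subseteq\aB_j$ has finite support. By
Lemma~\ref{lem:chase}\ref{chase:intersection}, the intersection $K$ of
the $K^b$, over all $j$ and $b$, satisfies $K\approx\aA$. The supports
of the $\aB_i$ are disjoint, so all but finitely many $\aB_i$ lie in
$K$. Discarding the others completes the proof.
\end{proof}

In particular, in case (P) all gradings have finite support as soon as
each simple module occurs with finite multiplicity in the socle of the
$\aL(\aA)$-module $\aA$. This includes every algebra without nonzero
finite-dimensional left ideals.

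\begin{corollary}\label{cor:semiprime}
Let $\aA$ be a semiprime complete algebra. Every $G$-grading on $\aA$
has finite support in each of the following cases:
\begin{enumerate}
\item $\aA$ is associative;
\item $\aA$ is commutative or anticommutative, for instance a Jordan or
a Lie algebra;
\item $G$ is abelian.
\end{enumerate}
\end{corollary}
\begin{proof}
Otherwise Theorem~\ref{thm:main} gives a nonzero left ideal $\aB$ with
$\aB^2=0$. In the first case, the ideal $\aB+\aB\aA$ has square zero.
In the other two cases, $\aB$ can be taken to be an ideal.
\end{proof}

We do not know whether Corollary~\ref{cor:semiprime} holds for an
arbitrary product and a nonabelian group. In that generality,
Theorem~\ref{thm:main} requires the absence of graded left ideals of
square zero.

\begin{corollary}
A locally finite derivation or automorphism of a semiprime complex
complete algebra has only finitely many eigenvalues, whether or not it
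is continuous.
\end{corollary}
\begin{proof}
Its generalized eigenspaces form a grading by the abelian group $\CC$
or $\CC^\times$, respectively.
\end{proof}

As in \cite{KSY}, an \emph{$\Omega_\lambda$-grading} on an associative
algebra is a grading for the product $x\circ_\lambda y=xy+\lambda yx$.

\begin{corollary}
Let $\aA$ be a semiprime complete associative algebra endowed with an
$\Omega_\lambda$-grading. If $\lambda\neq-1$, then the support is finite.
If $\lambda=-1$ and $\chr\F\neq2$, then the induced grading on the
quotient of $\aA$ by its centre has finite support.
\end{corollary}
\begin{proof}
Let $\lambda\neq-1$, and let $b$ lie in a left ideal of square zero for
the product $\circ_\lambda$. Then $(1+\lambda)b^2=0$, so $b^2=0$. For
every $a\in\aA$,
\[
0=b\circ_\lambda(a\circ_\lambda b)=(1+\lambda^2)bab
\quad\text{and}\quad
0=(a\circ_\lambda b)\circ_\lambda b=2\lambda bab.
\]
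The two coefficients vanish together only if $\chr\F=2$ and
$\lambda=1=-1$. Hence $b\aA b=0$, so $b=0$, and Theorem~\ref{thm:main}
applies.

For $\lambda=-1$, the centre $C$ is a closed graded Lie ideal. By
\cite[Lemma~1]{He}, in a semiprime ring without $2$-torsion, a Lie
ideal $\aB$ with $[\aB,\aB]\subseteq C$ lies in $C$. Thus the Lie
algebra $\aA/C$ is semiprime, and Corollary~\ref{cor:semiprime} applies.
\end{proof}

The next two examples show that semiprimeness does not imply closedness,
and that the results do not extend to all complete normed rings.

\begin{example}\label{ex:discontinuous}
Let $\F$ be finite of odd characteristic, and let $\aE$ be the algebra of
all noncommutative formal series in $x_0,x_1,\ldots$. It is a domain and
is complete of type (P). A series that is homogeneous of length $n$ is
a function $f(i_1,\ldots,i_n)$ of the indices of a word. Fix a
nonprincipal ultrafilter $\mathcal U$ on the indices, and for $k\leq n$
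put
\[
(\theta_kf)(\ldots,i_k,\ldots)=f(\ldots,i_k,\ldots)
+\delta_{i_k,0}\lim_{j\to\mathcal U}f(\ldots,j,\ldots).
\]
Since $(\theta_k-1)^2=0$, each $\theta_k$ is bijective. Let $\Theta$ act
as $\theta_1\cdots\theta_n$ in length $n$. The product of two such
homogeneous series is their tensor product as functions, so $\Theta$ is
an automorphism of $\aE$. The involution
$(a,b)\mapsto(\Theta b,\Theta^{-1}a)$ defines a $\ZZ_2$-grading on the
semiprime algebra $\aE\times\aE$. Its neutral component
$\{(\Theta b,b)\}$ is not closed, because $b_n=\sum_{j\geq n}x_j$ tends
to $0$ while $\Theta b_n$ tends to $x_0$.
\end{example}

\begin{example}
The field $\CC_p$ is a Banach algebra over $\QQ_p$. Choose a
transcendence basis over $\overline{\QQ}_p$, an element $t$ of this
basis, compatible roots $t^{1/n}$, and compatible primitive roots of
unity $\zeta_n$. There is an automorphism $\sigma$ of $\CC_p$ which
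fixes $\overline{\QQ}_p$ and the basis and satisfies
$\sigma(t^{1/n})=\zeta_nt^{1/n}$. The absolute Galois group of its fixed
field $K$ is procyclic, so $K(t^{1/n})$ is the only extension of $K$ of
degree $n$ in $\CC_p$. Hence $\CC_p=\bigoplus_{q\in\QQ/\ZZ}Kt^q$ is a
grading with infinite support.
\end{example}

\section{Gradings on complete associative algebras}
Let $V$ be an infinite-dimensional Banach space or a linearly compact
space of infinite dimension. Any decomposition of $V$ into a direct sum
gives a grading on the complete algebra $\F1\oplus V$ with $V^2=0$. We
now show that, in the associative case, infinite support is always
confined to a nilpotent ideal.

\begin{theorem}\label{thm:nilpotent}
Let $\aA$ be a complete associative algebra endowed with a $G$-grading.
There is a nilpotent graded ideal $\aN$ such that $\aA/\aN$ has finite
support.
\end{theorem}
\begin{proof}
Adjoining an identity of degree $1$, we may assume that $\aA$ is unital.
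For a finite set $S\subseteq G$ containing $1$, let $\aN_S$ be the ideal
generated by the components $\aA_g$ with $g\notin S$. We show that some
$\aN_S$ is nilpotent. Observe that a graded module with support in a
finite set $S_1$ is annihilated by $\aN_S$ whenever
$S\supseteq S_1S_1^{-1}$.

Write $l$ and $r$ for left and right annihilators in $\aA$. The closed
graded ideals $l(r(\aN_S^m))$ form a downward directed family. Let $D$
be their intersection. By Lemma~\ref{lem:chase}\ref{chase:directed},
$D\approx l(r(\aN_{S_0}^n))$ for some $S_0$ and $n$. The observation
gives $S\supseteq S_0$ such that
\[
\aN_S^{n+1}\subseteq\aN_S\,l(r(\aN_{S_0}^n))\subseteq D.
\]
Hence the closed graded ideal $Q=r(\aN_S^{n+1})$ satisfies
\begin{equation}\label{eq:Q}
r(\aN_{S'}^m)\subseteq Q\qquad\text{for all $S'$ and $m$.}
\end{equation}

Suppose that $Q\neq\aA$. The complete graded $\aA$-module $\aA/Q$ has a
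nonzero graded submodule with finite support. This is clear if its own
support is finite, and follows from Theorem~\ref{thm:module} otherwise.
Thus there are $y\notin Q$ and $S'\supseteq S$ with
$\aN_{S'}y\subseteq Q$. Then
$\aN_{S'}^{n+2}y\subseteq\aN_S^{n+1}Q=0$, contrary to \eqref{eq:Q}.
Therefore $Q=\aA$, and $\aN_S^{n+1}=0$.
\end{proof}

\section{Continuous gradings and the radical}
We first treat algebras having many multiplication operators of finite
rank.

\begin{proposition}\label{prop:finiterank}
Let $\aA$ be a complete graded algebra, and let $K$ be the common kernel
of the finite-rank operators in $\aL(\aA)$. Then $K$ is a closed graded
subspace, and the induced grading on $\aA/K$ is continuous and has
finite support.
\end{proposition}
\begin{proof}
Let $T=\sum_gT_g\in\aL(\aA)$ have finite rank. The space
$T_g\aA_h=\pi_{gh}(T\aA_h)$ is finite-dimensional, and it is zero for
almost all $h$. So each $T_g$ has finite rank. Thus $K$ is the
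intersection of the kernels of the homogeneous finite-rank operators.
These kernels are closed, graded and of finite codimension. By
Lemma~\ref{lem:chase}\ref{chase:intersection}, $K\approx\aA$.

In case (P), finite intersections of these kernels give a basis of
neighbourhoods of zero in $\aA/K$. They are graded, so the projections
are continuous. In case (B), if $T$ has finite rank and degree $g$, then
$T\pi_h=\pi_{gh}T$ is continuous. These operators separate the points of
$\aA/K$, so the closed graph theorem applies.
\end{proof}

The incidence algebra $I(X,\F)$ of a locally finite poset $X$ is complete
of type (P) in the product topology. For $X=\NN$ it is the full
triangular algebra of \cite{KSY} on a basis of order type $\omega$.

\begin{corollary}
Let $\lambda\in\F^\times$. If $\lambda\neq-1$, every
$\Omega_\lambda$-grading on $I(X,\F)$ is continuous and has finite
support. If $\lambda=-1$, the same holds for the induced grading modulo
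the centre.
\end{corollary}
\begin{proof}
Let $e_{uv}$ be the matrix units, and put
$L_ux=e_{uu}\circ_\lambda x$. For $u<v$ we have
\[
L_uL_vx=\lambda x(u,v)e_{uv}
\quad\text{and}\quad
L_u(L_u-1)(L_u-\lambda)x=\lambda(1+\lambda)x(u,u)e_{uu}.
\]
Hence $K=0$ in Proposition~\ref{prop:finiterank} if $\lambda\neq-1$. If
$\lambda=-1$, then
$L_uL_v[e_{uv},x]=(x(u,u)-x(v,v))e_{uv}$. So $K$ lies in the centre,
which is closed and graded.
\end{proof}

For a graded unital associative algebra $\aB$, let $J^{\mathrm{gr}}(\aB)$
be the intersection of the annihilators of its graded-simple modules.
It is a graded ideal. If $V$ is graded-simple, its homogeneous
endomorphisms, written on the right, span a graded division algebra
$\Delta$. The graded density theorem \cite[Section~2.1]{EK} states that,
if $v_1,\ldots,v_n\in V$ are homogeneous and independent over $\Delta$,
then the map $b\mapsto(bv_1,\ldots,bv_n)$ from $\aB$ to $V^n$ is onto.

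The next lemma is part of the standard theory of graded rings; see
\cite{CM} for finite groups and \cite{NO} for finite supports and graded
Clifford theory. We include a proof.

\begin{lemma}\label{lem:radical}
Let $\chr\F=0$, and let $\aB$ be a graded unital associative algebra with
finite support. Then every graded-simple $\aB$-module $V$ is semisimple,
the algebra $\Delta$ has finite support, and
$J(\aB)=J^{\mathrm{gr}}(\aB)$.
\end{lemma}
\begin{proof}
The cyclic module $V$ has finite support, and the group $\Supp\Delta$
acts freely on $\Supp V$. Thus $\Delta$ is a crossed product of a
division algebra and a finite group. It is semisimple by Maschke's
theorem. By density, each submodule of the free $\Delta$-module $V$
which is invariant under $\aB$ or, more generally, each $\aB$-submodule
of $V$, equals $V\mathfrak a$, where $\mathfrak a$ is the left ideal of
$\Delta$ generated by the coordinates of its elements in a homogeneous
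basis. A complement of $\mathfrak a$ gives a complement of
$V\mathfrak a$. Hence $V$ is semisimple, and
$J(\aB)\subseteq J^{\mathrm{gr}}(\aB)$.

Conversely, let $a\in J^{\mathrm{gr}}(\aB)$ and $S=\Supp\aB$. Let $P$ be
the free module with basis $\epsilon_g$, $g\in S$, where
$\deg\epsilon_g=g^{-1}$. Define a graded endomorphism by
$\alpha(\epsilon_g)=\sum_{h\in S}\pi_{g^{-1}h}(a)\epsilon_h$. The
cokernel $C$ of $1-\alpha$ is finitely generated and satisfies
$J^{\mathrm{gr}}(\aB)C=C$. It has no graded-simple quotient, so it is
zero. On $P_1=\bigoplus_g\aB_g\epsilon_g\cong\aB$, the map $\alpha$ is
right multiplication by $a$. Hence $\aB(1-a)=\aB$, which proves the
reverse inclusion.
\end{proof}

\begin{theorem}\label{thm:continuity}
Let $\aA$ be a complete associative algebra over a field of
characteristic zero, endowed with a $G$-grading. Then $J(\aA)$ is graded,
and the induced grading on $\aA/J(\aA)$ is continuous and has finite
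support.
\end{theorem}
\begin{proof}
We may adjoin an identity, which does not change the radical. The ideal
$\aN$ of Theorem~\ref{thm:nilpotent} lies in $J(\aA)$. By
Lemma~\ref{lem:radical} applied to $\aA/\aN$, the radical is graded and
$\aA/J(\aA)$ has finite support. The radical is closed, so we may now
assume that $J(\aA)=J^{\mathrm{gr}}(\aA)=0$.

In case (P), $\aA$ is a direct product of finite-dimensional simple
algebras (see \cite[Chapter~IV, \S3]{Ga}). Multiplications by the
identities of the factors have finite rank and separate points, so
Proposition~\ref{prop:finiterank} applies.

Consider case (B), and let $V$ be a graded-simple module. It is
semisimple by Lemma~\ref{lem:radical}. Hence the annihilator of each
vector is a finite intersection of maximal left ideals, and is closed.
Fix a nonzero homogeneous $v_0\in V$, and give $V=\aA v_0$ the complete
norm of $\aA/\Ann(v_0)$. Then $a\mapsto av$ is continuous for each
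$v\in V$. In particular, $\Delta$ acts by bounded operators, so
$\Delta_1$ is finite-dimensional by the Gelfand--Mazur theorem. Thus
$\dim\Delta<\infty$.

We claim that the projections $p_h\colon V\to V_h$ are continuous. This
is clear if $\dim V<\infty$. Otherwise, since $\Supp V$ is finite, there
are $\Delta$-independent vectors $v_1,v_2,\ldots$ of a common degree
$k$. Scale them so that $\|av_n\|\leq\|a\|$ for all $a$. Let $I_n$ be
the annihilator of $\{v_1,\ldots,v_n\}$, with $I_0=\aA$. It is a closed
graded left ideal. By density, the map $I_{n-1}\to V$, $a\mapsto av_n$,
is surjective, and hence open.

Suppose that $p_h$ is unbounded, and put $g=hk^{-1}$. Since
$\pi_g(a)v_n=p_h(av_n)$, we can choose recursively $a_n\in I_{n-1}$ with
\[
\|a_n\|\leq2^{-n}
\quad\text{and}\quad
\|\pi_g(a_n)v_n\|\geq n+\Bigl\|\sum_{j<n}\pi_g(a_j)v_n\Bigr\|.
\]
Let $a=\sum_na_n$. The tail $\sum_{j>n}a_j$ lies in $I_n$, and so does
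its component of degree $g$. Therefore
\[
\|\pi_g(a)\|\geq\|\pi_g(a)v_n\|
=\Bigl\|\sum_{j\leq n}\pi_g(a_j)v_n\Bigr\|\geq n
\]
for every $n$. This contradiction proves the claim.

Finally, let $g\in G$, and suppose that $b_n\to0$ and $\pi_g(b_n)\to b$.
For every graded-simple $V$ and every $v\in V_k$,
\[
bv=\lim_n\pi_g(b_n)v=\lim_np_{gk}(b_nv)=0.
\]
Thus $b\in J^{\mathrm{gr}}(\aA)=0$, and $\pi_g$ is continuous by the
closed graph theorem.
\end{proof}

\begin{corollary}
Every group grading on a semisimple associative Banach algebra is
continuous and has finite support. This applies to all $C^*$-algebras,
to the algebra of bounded operators on any Banach space, and to the
convolution algebra $L^1(H)$ of any locally compact group $H$.\qed
\end{corollary}

\begin{remark}
The restrictions in Theorem~\ref{thm:continuity} are needed. In
characteristic $p$, the radical of the group algebra $\F\ZZ_p$ of the
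cyclic group of order $p$ is not graded. On the algebra $\F1\oplus V$
with $V^2=0$, a decomposition of $V$ with a nonclosed summand gives a
grading which is not closed.
\end{remark}

\end{document}
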